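\documentclass[preprint,3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\adj}{\operatorname{adj}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newdefinition{remark}{Remark}
\newdefinition{conjecture}{Conjecture}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{One-Dimensional Sand Pile Models.\\
Transducers and Optimal Parallel Prediction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sand pile model moves grains by a local rule until the configuration is stable, and the prediction problem asks for the outcome. Formenti and Perrot conjectured that in dimension one this problem is in $\NC$ for every rule. We prove the conjecture with the bound $\NC^1$. The result holds for every strongly connected periodic rule on a line or on a strip of fixed width. On a finite segment it holds even when the heights are written in binary. The method comes from Perrot and R\'emila's study of the Kadanoff model, where evolution in time is replaced by a finite transducer acting across space. Our transducer is nondeterministic, but the uniqueness of recurrent configurations leaves it only polynomially many runs, and these can be listed in logarithmic depth. The bound is optimal, since we give a rule whose prediction problem is $\NC^1$-complete. For the classical nearest neighbor rule we lower the bound to $\TC^0$, which matches Miltersen's lower bound.
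\end{abstract}

\end{frontmatter}

\section{Introduction}

Our subject is the time it takes to tell, with many processors, where the grains of a one-dimensional sand pile will come to rest. The rule of the model is always fixed, and only the initial configuration varies. The word \emph{constant} and the notation $O(\cdot)$ refer to quantities that depend on the rule alone.

\subsection{The framework}

In the sand piles of Bak, Tang and Wiesenfeld \cite{BTW}, a site with enough grains fires and sends them to its neighbors. The final state does not depend on the order of the firings \cite{Dhar,BjL}. Moore and Nilsson \cite{MN} asked whether it can be computed much faster than by simulation. They proved that the problem is $\mathbf P$-complete in dimension three and above, and that it is in $\NC^3$ for the nearest neighbor rule in dimension one. Miltersen \cite{Mil} lowered the latter bound to $\mathbf{AC}^1$, and showed that the problem is $\TC^0$-hard under constant depth reductions. For the two-dimensional question, see \cite{CLP}.

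Those one-dimensional algorithms use an explicit description of avalanches that is special to nearest neighbors. Rules of longer range are harder to follow. For the Kadanoff model, Perrot and R\'emila \cite{PR} cut the line into intervals of constant length and recorded what crosses each of them. They showed that a finite word transducer turns the record of one interval into the record of the next, so that the computation can advance through space instead of time. They also analyzed the linear recurrence satisfied by the numbers of firings, after dividing out its eigenvalue~1.

Formenti, Perrot and R\'emila \cite{FPR} then placed the avalanche problem of the Kadanoff model in $\NC^1$. In their survey, Formenti and Perrot extended this to every one-dimensional rule, provided that the input is a stable configuration with a single grain added on its first column \cite[Theorem 4]{FP}. They conjectured that this restriction is unnecessary: \emph{for every one-dimensional sand pile model, the stable configuration reached from an arbitrary input can be computed in $\NC$} \cite[Conjecture 2]{FP}.

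\subsection{Definitions and previous results}

\begin{definition}
A \emph{one-dimensional sand pile model} consists of:
\begin{itemize}
\item a loopless, strongly connected directed multigraph with finite degrees on $V=\Z\times\{1,\dots,w\}$, invariant under the shift $(j,i)\mapsto(j+1,i)$;
\item shift-invariant integer thresholds $\theta(x)\ge\deg^+(x)$.
\end{itemize}
A \emph{configuration} is a finitely supported map $c:V\to\N$. A vertex $x$ with $c(x)\ge\theta(x)$ may \emph{fire}: it loses $\theta(x)$ grains, and one grain is added at the head of each arc leaving $x$.
\end{definition}

The set $\{j\}\times\{1,\dots,w\}$ is \emph{column} $j$, and we identify an interval of columns with the set of its vertices. We write $\Theta=\max\theta$.

The models of \cite{FP} have $w=1$. A firing at $j$ sends $\mathcal D(k)$ grains to $j+k$, the threshold is $\sum_k\mathcal D(k)$, and the offsets $k$ generate $\Z$ as a monoid. The \emph{classical} model is $\mathcal D(-1)=\mathcal D(1)=1$. Our definition also covers ladders, cylinders and strips of the square lattice of any fixed width.

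We consider two problems. In both, the input is a configuration $c$ supported on the interval $S$ of columns $0,\dots,n-1$, with $n\ge1$. The output is the \emph{shot vector} $u$, which counts the firings of each vertex, together with the final configuration $\sigma$.
\begin{itemize}
\item In \textsc{Line}, the heights are written in unary and every vertex of $V$ may fire.
\item In \textsc{Segment}, the heights are written in binary and only the vertices of $S$ may fire. Grains that leave $S$ are lost.
\end{itemize}
The prediction problems in the conjecture are solved by solving \textsc{Line}. We shall reduce \textsc{Line} to \textsc{Segment}, so from now on $u$ and $\sigma$ refer to \textsc{Segment}. Put
$$Lv(x)=\sum_{y\to x}v(y)-\theta(x)v(x),$$
where arcs are counted with multiplicity. Then $\sigma=c+Lu$ and $0\le\sigma<\theta$ on $S$. Call $v:V\to\N$ \emph{stabilizing} if it vanishes outside $S$ and $c+Lv<\theta$ on $S$. We use three known facts.

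\begin{itemize}
\item[(F1)] \emph{Least action} \cite{BjL,FLP,BoL}. All maximal firing sequences in $S$ are finite and have the same shot vector. This vector is the pointwise least stabilizing function.
\item[(F2)] Iterated sums, maxima, iterated products and division of binary integers are in $\TC^0$, and so are iterated products of integer polynomials \cite{HAB}. Moreover $\TC^0\subseteq\NC^1$.
\item[(F3)] Every regular language is in $\NC^1$. Deciding whether a product of permutations of $\{1,\dots,5\}$ fixes the point 1 is $\NC^1$-complete \cite{Bar,BIS}.
\end{itemize}
All circuit classes are DLOGTIME-uniform. A function belongs to a class when its output has polynomial length and each output bit can be computed in that class.

\subsection{Our contribution}

We prove that \textsc{Line} and \textsc{Segment} are in $\NC^1$ for every model (Theorem~\ref{th:main}), which settles the conjecture. No smaller class works for all models (Theorem~\ref{th:hard}). For the classical model both problems are in $\TC^0$ (Theorem~\ref{th:classical}), which closes the gap left in \cite{Mil}.

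Membership in $\NC$ is the easier part. With unary heights, one can guess a stabilizing function column by column, and (F1) then gives a nondeterministic logarithmic space algorithm. The obstacle to $\NC^1$ is that the numbers of firings at a cut are unbounded, so no finite automaton can hold them.

We overcome it with the two ideas of \cite{PR} recalled above. In Section~\ref{s:shot} we divide the root 1 out of the recurrence. This shows that a suitable finite difference of $u$ is known in advance up to a bounded error. In Section~\ref{s:trans} a finite transducer guesses that error, along with the final heights. It cannot be made to see where $u$ returns to zero, so we run it on every interval separately. The main new point is that it has only polynomially many runs. The upper envelope of the functions they describe is within a constant of $u$, and a second automaton removes this constant. The general plan of approximating a shot vector and then correcting it is used in the sequential simulations of Friedrich and Levine \cite{FL}.

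Each of the two sections ends with a particular model: the classical one in Section~\ref{s:shot}, and an $\NC^1$-complete one in Section~\ref{s:trans}.

\section{Shot vectors}\label{s:shot}

This section gathers what can be learned about $u$ by linear algebra and local inequalities. We first bound its finite differences (subsection~\ref{ss:diff}), and then its values near a vertex that rarely fires (subsection~\ref{ss:local}). Subsection~\ref{ss:border} deals with the two ends of the segment.

\subsection{Bounded differences}\label{ss:diff}

There is a shift-invariant function $p:V\to\{1,2,\dots\}$ with $Lp\le0$. To see this, fold $V$ onto its $w$ rows and add loops until the out-degrees equal the thresholds. The folded graph is strongly connected, so the kernel of its Laplacian contains a positive integer vector \cite{BjL}. Deleting the added loops gives the inequality. We fix such a $p$ and put $P=\max p$. For $w=1$ one can take $p=1$.

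To a function $v$ we associate the vector $\hat v$ with entries $\hat v_i(z)=\sum_jv(j,i)z^j$. By shift invariance, $\widehat{Lv}=\Lambda\hat v$ for a $w\times w$ matrix $\Lambda(z)$ of integer Laurent polynomials. The difference $\nabla v(j,i)=v(j+1,i)-v(j,i)$ commutes with $L$ and corresponds to multiplication by $z^{-1}-1$.

\begin{lemma}\label{l:max}
\begin{enumerate}
\item If $h$ is real, vanishes outside $S$ and satisfies $Lh\le0$ on $S$, then $h\ge0$.
\item If $|z|=1$ and $z\ne1$, then $\det\Lambda(z)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the minimum $\mu$ of $h/p$ is negative, and let it be attained at $x$. Then $x\in S$ and
$$\mu\,\theta(x)p(x)=\theta(x)h(x)\ge\sum_{y\to x}h(y)\ge\mu\sum_{y\to x}p(y)\ge\mu\,\theta(x)p(x).$$
Hence the minimum is attained at every in-neighbor of $x$. By strong connectivity it is attained everywhere, which is absurd.

For the second item, let $|z|=1$ and $\Lambda(z)\xi=0$ with $\xi\neq0$. The function $h(j,i)=z^{-j}\xi_i$ satisfies $Lh=0$. Scale it so that $|h|\le p$ and $h(x)=p(x)$ for some $x$. Then $\sum_{y\to x}h(y)=\theta(x)p(x)\ge\sum_{y\to x}p(y)$, which forces $h(y)=p(y)$ at every in-neighbor of $x$. So $h=p$ everywhere, and $z=1$.\qed
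\end{proof}

We can therefore write
$$\det\Lambda(z)=(z^{-1}-1)^e\,Q(z),$$
where $e\ge0$ and $Q$ is an integer Laurent polynomial with no zero on the unit circle.

\begin{lemma}\label{l:G}
There is a linear operator $G$, bounded for the supremum norm, such that $\nabla^ev=GLv$ for every finitely supported $v$. Given an integer function $y$ in binary, supported on $O(n)$ columns around $S$, one can compute in $\TC^0$ an integer function that is within $2$ of $Gy$ on $S$.
\end{lemma}

\begin{proof}
Multiplying $\widehat{Lv}=\Lambda\hat v$ by the adjugate matrix gives $Q\,\widehat{\nabla^ev}=(\adj\Lambda)\,\widehat{Lv}$. The function $1/Q$ is holomorphic near the unit circle, so its Laurent coefficients there are absolutely summable. Let $G$ be convolution with the coefficients of $(\adj\Lambda)/Q$.

By truncating and rounding $1/Q$, fix a rational Laurent polynomial $A$ such that the coefficients of $E=1-AQ$ have $\ell^1$ norm at most $1/2$. Then $1/Q=A\sum_{k\ge0}E^k$, and keeping $t$ terms causes an error $O(2^{-t})$ in that norm. For $t$ linear in the bit length of $y$, we obtain $Gy$ with error at most 1. We then round to integers. All of this is in $\TC^0$ by (F2).\qed
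\end{proof}

For the Kadanoff model with parameter 3 we have $\Lambda=2z^{-1}-3+z^2$, so $e=2$ and $Q=z(z+2)$. Up to a shift of index, $\nabla^2u$ is the sequence that is called $x_i$ in \cite[Section 2.4]{PR}.

\subsection{Local constraints}\label{ss:local}

Fix a constant $r\ge\max(1,e)$ such that no arc moves by more than $r$ columns. Fix also $R\ge r$ with the following property: if the columns of $x$ and $y$ differ by at most $r$, then some path from $y$ to $x$ has at most $R$ arcs and stays within $R$ columns of $x$. Such an $R$ exists by strong connectivity and shift invariance.

The next lemma rests on the standard observation that a cycle which has fired keeps a grain \cite{BjL}.

\begin{lemma}\label{l:range}
In an instance of \textsc{Line} with $N$ grains, only vertices within $(N+1)(2R+r)$ columns of $S$ can fire. Hence \textsc{Line} reduces to \textsc{Segment} by padding with empty columns.
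\end{lemma}

\begin{proof}
Consider a finite firing sequence and a vertex $x$ that fires in it. Some directed cycle through $x$ stays within $R$ columns of $x$. If a vertex of this cycle never fires, choose such a vertex whose predecessor on the cycle does fire. Otherwise choose the vertex of the cycle whose last firing comes first. In both cases the chosen vertex holds a grain at the end of the sequence.

A vertex outside $S$ can fire only after one of its in-neighbors has fired. So between $S$ and any fired vertex, every block of $r$ consecutive columns contains a fired vertex. If the bound failed, we could choose $N+1$ such blocks separated by $2R$ columns. They would give $N+1$ disjoint cycles, each holding a grain, which is impossible.

On a segment extending beyond this bound, a maximal firing sequence is therefore also maximal on $V$.\qed
\end{proof}

The \emph{border} of $S$ consists of its first $R$ and its last $R$ columns. The remaining columns, if any, form the \emph{core}. Put $K=\Theta^RP$.

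\begin{lemma}\label{l:small}
If $x$ is in the core and $u(x)<p(x)$, then $u\le K$ on all columns within distance $r$ of $x$.
\end{lemma}

\begin{proof}
For an arc $y\to y'$ with $y'\in S$, we have $u(y)-\theta(y')u(y')\le\sigma(y')\le\theta(y')-1$. Thus $u(y)+1\le\Theta\,(u(y')+1)$. Apply this along a path to $x$ that has at most $R$ arcs and stays in $S$.\qed
\end{proof}

\subsection{The border}\label{ss:border}

Exponentially many grains may leave $S$, and they affect $\nabla^eu$ through Lemma~\ref{l:G}. We handle them by trying all plausible values of $u$ on the border.

\begin{lemma}\label{l:guess}
One can compute in $\TC^0$ a list of polynomially many integer functions on the border, one of which is the restriction of $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:max}, there is a unique rational function $f$ that vanishes outside $S$ and satisfies $Lf=-c$ on $S$. The function $g=f-u$ satisfies $Lg=-\sigma$ on $S$, so $g\ge0$. Outside $S$ we have $Lg\ge0$, while
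$$\sum_{x\in V}Lg(x)=\sum_{y\in V}g(y)\,(\deg^+(y)-\theta(y))\le0 .$$
So the values of $Lg$ outside $S$ add up to at most $\sum_S\sigma=O(n)$. Lemma~\ref{l:G} gives $|\nabla^eg|=O(n)$, and summing $e$ times gives $0\le g=O(n^{e+1})$. The border has a constant number of vertices. It is therefore enough to compute $f$ on it and to list the integer functions within this distance of $f$.

To compute $f$, note that $Lf=\lambda-c$ on $V$, where $\lambda$ is supported on the $r$ columns on each side of $S$. Treat the values of $\lambda$ as $O(1)$ unknowns. Define $f_\lambda$ by
$$\hat f_\lambda=(\adj\Lambda)(\hat\lambda-\hat c)/\det\Lambda,$$
expanded as formal series in increasing powers of $z$. Then $Lf_\lambda=\lambda-c$. So $f_\lambda$ vanishes outside $S$ for exactly one $\lambda$, and in that case $f_\lambda=f$.

For some constant $\kappa$, the function $f_\lambda$ vanishes to the left of column $-\kappa$. To the right of column $n+\kappa$, each of its rows obeys a homogeneous linear recurrence of order at most $\kappa$, given by $\det\Lambda$. It is thus enough to require that $f_\lambda$ vanish on the columns $-\kappa,\dots,-1$ and $n,\dots,n+2\kappa$.

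This is a linear system of constant size with a unique solution. Its entries are obtained from $c$ and from the first $O(n)$ coefficients of $1/\det\Lambda$, which a geometric series expresses through powers of a fixed rational polynomial. By (F2) and Cramer's rule, applied to a nonsingular square subsystem, we obtain $\lambda$ and then $f$ in $\TC^0$.\qed
\end{proof}

We call a member $\beta$ of this list a \emph{guess}. It is \emph{correct} if it agrees with $u$ on the border.

\begin{proposition}\label{p:bounded}
There are constants $B$ and $B'$ with the following property. From $c$ and a guess $\beta$ one can compute in $\TC^0$ an integer function $b$ on $S$ such that, if $\beta$ is correct,
\begin{itemize}
\item the function $\nabla^eu-b$ has absolute value at most $B$ on $S$;
\item the function $\rho=\nabla^ec+Lb$ has absolute value at most $B'$ on the core, where it satisfies
\begin{equation}\label{eq:rho}
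\rho=\nabla^e\sigma-L(\nabla^eu-b).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Extend $\beta$ by zero. Let $\lambda$ be equal to $L\beta$ outside $S$ and to zero on $S$. Using Lemma~\ref{l:G}, compute $b$ within 2 of $G(\lambda-c)$. If $\beta$ is correct, then $Lu=\sigma\mathbf 1_S+\lambda-c$ on $V$. Hence $|\nabla^eu-b|\le\|G\|\Theta+2$ on $S$.

Applying $\nabla^e$ to $\sigma=c+Lu$ gives \eqref{eq:rho}. Only columns of $S$ are involved, since $e\le r\le R$. The right side of \eqref{eq:rho} is bounded by a constant.\qed
\end{proof}

\subsection{Application to the classical model}

For the classical model we have $Lv(x)=v(x-1)-2v(x)+v(x+1)$, and least action becomes a statement about concave functions. No automaton is needed in this case.

\begin{theorem}\label{th:classical}
In the classical model, let $g$ be any integer function on $\{-1,\dots,n\}$ with $Lg=1-c$ on $S$. Then for all $x\in S$,
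$$u(x)=\min_{k\in\Z}\ \max_{-1\le y\le n}\ \big(g(x)-g(y)+k(x-y)\big).$$
The problems \textsc{Segment} and \textsc{Line} are in $\TC^0$. Together with \cite{Mil}, this makes them $\TC^0$-complete under constant depth reductions.
\end{theorem}

\begin{proof}
Let $v_k(x)$ denote the inner maximum, for $-1\le x\le n$. Taking $y=x$ shows that $v_k\ge0$. Since $v_k-g$ is affine, $c+Lv_k=1$ on $S$. Setting $v_k$ to zero outside $S$ gives a stabilizing function, so $u\le v_k$ on $S$.

Conversely, $h=u-g$ is concave on $\{-1,\dots,n\}$. For the integer $k=h(x+1)-h(x)$ and every $y$, we have $-g(y)\le h(y)\le h(x)+k(y-x)$. This says that $v_k(x)\le u(x)$, and proves the formula.

A suitable $g$ is obtained by two rounds of prefix sums. As a function of real $k$, the quantity $v_k(x)$ is convex and piecewise affine, and it tends to $+\infty$ in both directions. Its minimum over $\Z$ is therefore attained at the floor or the ceiling of one of the $O(n^2)$ numbers $(g(y')-g(y))/(y-y')$. Now (F2) and Lemma~\ref{l:range} apply.\qed
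\end{proof}

\section{Transduction}\label{s:trans}

By Proposition~\ref{p:bounded}, the functions $\rho$, $\sigma$ and $\nabla^eu-b$ are words over finite alphabets, and \eqref{eq:rho} is a local relation between them. The first word is known and we want the other two. The relation alone may have exponentially many solutions. In subsection~\ref{ss:rec} we add a finite state condition, which holds wherever all vertices fire often enough. Subsection~\ref{ss:transducer} shows that the remaining solutions are few and easy to list. Subsection~\ref{ss:final} recovers $u$ from them.

\subsection{Recurrent intervals}\label{ss:rec}

For a nonempty interval of columns $I$, let $I^+$ be $I$ extended by $r$ columns on each side. We call $I^+\setminus I$ the \emph{margin} of $I$.

\begin{definition}
An integer function $\tau$ with $0\le\tau<\theta$ on $I$ is \emph{recurrent on $I$} if there is no nonzero integer function $s$, supported on $I$, such that $0\le s\le p$ and $\tau-Ls<\theta$ on $I$.
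\end{definition}

In words, no small set of firings can be undone while keeping $\tau$ stable. This is the criterion behind the tests of Dhar \cite{Dhar} and Speer \cite{Speer}, and J\'arai and Lyons \cite{JL} used finite state descriptions of recurrence on ladders. The next lemma is the usual uniqueness of recurrent representatives, written as a comparison principle.

\begin{lemma}\label{l:compare}
Let $\tau$ be recurrent on $I$. Let $\varphi$ be an integer function on $I^+$ such that $\tau+L\varphi<\theta$ on $I$ and $\varphi\ge0$ on the margin. Then $\varphi\ge0$ on $I$.
\end{lemma}

\begin{proof}
Let $t$ be the least integer with $\varphi+tp\ge0$ on $I^+$, and suppose that $t\ge1$. The function $\psi=\varphi+(t-1)p$ is at least $-p$, is nonnegative on the margin, and is negative somewhere. Since $Lp\le0$, it satisfies $\tau+L\psi<\theta$ on $I$.

Put $s=-\min(\psi,0)$. For $x\in I$, we have $-Ls(x)\le L\psi(x)$ if $\psi(x)\le0$, and $-Ls(x)\le0$ otherwise. So $\tau-Ls<\theta$ on $I$, which contradicts recurrence.\qed
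\end{proof}

\begin{lemma}\label{l:fired}
If $I\subseteq S$ and $u\ge p$ on $I$, then $\sigma$ is recurrent on $I$.
\end{lemma}

\begin{proof}
Suppose that $s$ shows the contrary. Then $u-s\ge0$. We have $\sigma-Ls<\theta$ on $I$ by assumption, and on $S\setminus I$ because $Ls\ge0$ there. So $u-s$ is stabilizing, which contradicts (F1).\qed
\end{proof}

\subsection{Transducer}\label{ss:transducer}

\begin{definition}
A \emph{profile} on $I$ is a pair $(\tau,d)$ of integer functions on $I^+$ such that $0\le\tau<\theta$, $|d|\le B$, and $\tau$ is recurrent on $I$. Its \emph{imprint} is the function $\nabla^e\tau-Ld$ on $I$.
\end{definition}

Read column by column, a profile is a word over a finite alphabet. So is its imprint, which we pad with blanks on the margin. Profiles play the part that traces play in \cite{PR}: they are the record of the whole evolution that is passed from one slice to the next. Our transducer reads an imprint and writes a profile having that imprint.

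\begin{proposition}\label{p:few}
The pairs (imprint, profile) form a regular language. If $I$ has $\ell$ columns, the number of profiles with a given imprint is bounded by a polynomial in $\ell$.
\end{proposition}

\begin{proof}
At a given column, the imprint equation and the inequality $\tau-Ls<\theta$ involve only $2r+1$ consecutive columns. Failure of recurrence means that some nonzero word $s$, over a finite alphabet and vanishing on the margin, satisfies these inequalities. Regular languages are closed under projection and complement, so the first claim follows.

Fix an imprint $\rho$ and a profile $(\tau,d)$ with that imprint. Define $\varphi$ on $I^+$ by requiring that $\varphi=0$ on the first $e$ columns and that $\nabla^e\varphi=d$ on all but the last $e$ columns. Then $|\varphi|=O(\ell^e)$. The function $\eta=\tau-L\varphi$ on $I$ satisfies $\nabla^e\eta=\rho$ on all but the last $e$ columns of $I$. It is therefore determined by its values on the first $\min(e,\ell)$ columns of $I$.

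The \emph{signature} of the profile consists of these values of $\eta$, together with the values of $\varphi$, $\tau$ and $d$ on the margin. It is a list of $O(1)$ integers of absolute value $O(\ell^e)$, so there are polynomially many signatures.

Suppose that $(\tau',d')$ has the same imprint and the same signature. Then $\eta'=\eta$, and so $\tau'=\tau+L(\varphi'-\varphi)$ on $I$, where $\varphi'-\varphi$ vanishes on the margin. Lemma~\ref{l:compare} gives $\varphi'\ge\varphi$, and by symmetry $\varphi'=\varphi$. Hence $\tau'=\tau$ on $I$, and also $d'=d$ on $I$ because $e\le r$. The two profiles agree on the margin as well, so they are equal.\qed
\end{proof}

We now turn this count into an algorithm. The first step of the proof is Weber and Seidl's criterion for exponential ambiguity \cite{WS}.

\begin{lemma}\label{l:list}
Let $\mathcal R$ be a regular language over a product alphabet $X\times Y$. For words of equal length, call $y$ a \emph{partner} of $x$ if $(x,y)\in\mathcal R$. Suppose that the number of partners of $x$ is polynomially bounded in $|x|$. Then one can list all partners of $x$ in $\NC^1$, with repetitions and empty entries allowed.
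\end{lemma}

\begin{proof}
Take a deterministic automaton for $\mathcal R$, and remove the states that lie on no accepting path. We say that a path \emph{reads} the $X$-component of its label and \emph{writes} the $Y$-component.

We claim that if $q$ and $q'$ are in the same strongly connected component, then at most one path from $q$ to $q'$ reads a given word $x$. Two such paths would write different words, by determinism. Let $x'$ be read by a path from $q'$ back to $q$. Let $x_0$ be read from the initial state to $q$, and $x_1$ from $q$ to an accepting state. Then $x_0(xx')^tx_1$ would have at least $2^t$ partners for every $t$, contrary to the assumption.

An accepting path changes component a bounded number of times. Its \emph{skeleton} consists of the positions at which this happens, the transitions used there, and the last state. There are polynomially many conceivable skeletons, and we treat them in parallel.

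A skeleton cuts the input into factors. Each factor must be read from a specified state $q$ to a specified state $q'$ of the same component. If this is impossible for some factor, or if a specified transition does not read the input letter, we discard the skeleton. Otherwise, by the claim, exactly one path has this skeleton.

Consider a position inside a factor. The transition of the path there is the only transition $q_1\to q_2$ such that:
\begin{itemize}
\item it reads the letter at that position;
\item the preceding part of the factor can be read from $q$ to $q_1$;
\item the following part of the factor can be read from $q_2$ to $q'$.
\end{itemize}
Each condition tests a factor of the input for membership in a fixed regular language. By (F3), all the letters written by the path can be computed in $\NC^1$.\qed
\end{proof}

\subsection{From profiles to fixed points}\label{ss:final}

Fix a guess $\beta$, and compute $b$ and $\rho$ as in Proposition~\ref{p:bounded}. If $|\rho|$ exceeds $B'$ somewhere on the core, the guess is not correct and we discard it.

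\begin{definition}
Let $I$ be an interval of the core. An integer function $v$ on $I^+$ is an \emph{arch} over $I$ if there is a profile $(\tau,d)$ with imprint $\rho|_I$ such that:
\begin{enumerate}
\item $\nabla^ev=b+d$ on all but the last $e$ columns of $I^+$;
\item $c+Lv=\tau$ on $I$;
\item for every vertex $y$ of the margin, either $0\le v(y)\le K$, or $y$ is in the border and $v(y)=\beta(y)$.
\end{enumerate}
The \emph{envelope} $a$ is zero outside $S$ and equal to $\beta$ on the border. At a vertex $x$ of the core, it is the maximum of $K$ and of the values $v(x)$ of all arches over intervals containing $x$.
\end{definition}

\begin{proposition}\label{p:envelope}
The envelope can be computed in $\NC^1$. If $\beta$ is correct, then
$$u\le a\le u+KP.$$
\end{proposition}

\begin{proof}
There are $O(n^2)$ intervals $I$. For each of them, Proposition~\ref{p:few} and Lemma~\ref{l:list} list the profiles with imprint $\rho|_I$. The first $e$ columns of $I^+$ lie in the margin, so condition 3 leaves a constant number of choices for $v$ on them. Condition 1 then determines $v$ by $e$ rounds of prefix sums. We check conditions 2 and 3 and take maxima, using (F2).

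Suppose now that $\beta$ is correct. The inequalities need to be proved only on the core.

\textit{Upper bound.} Let $v$ be an arch over $I$, with profile $(\tau,d)$, and put $\varphi=u+Kp-v$. Condition 3 gives $\varphi\ge0$ on the margin. Condition 2 gives $\tau+L\varphi=\sigma+K\,Lp<\theta$ on $I$. By Lemma~\ref{l:compare}, $v\le u+Kp$ on $I$. Hence $a\le u+KP$.

\textit{Lower bound.} Let $x$ be in the core. If $u<p$ at some vertex of its column, then $u(x)\le K\le a(x)$ by Lemma~\ref{l:small}. Otherwise, let $I$ be the maximal interval of the core that contains $x$ and on which $u\ge p$. We show that the restriction of $u$ to $I^+$ is an arch over $I$.

By Lemma~\ref{l:fired} and Proposition~\ref{p:bounded}, the pair $(\sigma,\nabla^eu-b)$ is a profile on $I$ with imprint $\rho|_I$. Conditions 1 and 2 hold for this profile. On each side of $I$ there are two cases. If the next column is in the border, then that whole side of the margin is in the border, where $u=\beta$. If the next column is in the core, then by maximality it contains a vertex with $u<p$, and Lemma~\ref{l:small} gives $u\le K$ on that side of the margin. So condition 3 holds, and $a(x)\ge u(x)$.\qed
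\end{proof}

Only a bounded uncertainty is left at each vertex, and a finite automaton can resolve it.

\begin{theorem}\label{th:main}
For every one-dimensional sand pile model, \textsc{Segment} and \textsc{Line} are in $\NC^1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:range} it is enough to solve \textsc{Segment}. We treat all guesses of Lemma~\ref{l:guess} in parallel, and compute the envelope $a$ of each guess that is not discarded.

Let $\delta$ be a function that vanishes outside $S$ and takes values in $\{0,\dots,KP\}$. The function $a-\delta$ is stabilizing if and only if
\begin{equation}\label{eq:delta}
\delta\le a\qquad\text{and}\qquad -L\delta<\theta-c-La\qquad\text{on }S.
\end{equation}
The left sides are bounded by a constant. So the right sides can be clipped to a constant range without changing the solutions, and they then form a word over a finite alphabet. Mark a vertex $x$ in this word, and fix $k\in\{0,\dots,KP\}$. The existence of a solution of \eqref{eq:delta} with $\delta(x)=k$ is a regular property of the marked word, because an automaton can guess $\delta$ and check each inequality on $2r+1$ consecutive columns. By (F3) it can be decided in $\NC^1$.

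For each $x\in S$, output the least value of $a(x)-k$ over all guesses and all $k$ for which a solution exists. Each such value is taken at $x$ by a stabilizing function, so it is at least $u(x)$ by (F1). For the correct guess, $\delta=a-u$ is a solution by Proposition~\ref{p:envelope}. The output is therefore $u(x)$. Finally, $\sigma=c+Lu$.

The algorithm has a constant number of stages, each made of polynomially many $\NC^1$ computations carried out in parallel.\qed
\end{proof}

\subsection{Analysis of a hard model}

The previous proof leaves $\TC^0$ only to test membership in fixed regular languages. We show that such tests cannot be avoided in general, even for $w=1$ and a single avalanche.

\begin{theorem}\label{th:hard}
There is a model with $w=1$ and $\theta=\deg^+=51$ for which the following problem is $\NC^1$-complete under constant depth many-one reductions. Given a stable configuration and a site $x$, does $x$ fire after one grain is added on the first nonempty site?
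\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{th:main}. For $i,j\in\{1,\dots,5\}$, put $\alpha_i=2^i$ and $\alpha_{ij}=2^{5i+j}$, and let $W=2^{31}$. These thirty numbers $\alpha$ are distinct powers of two, none larger than $2^{30}$. The differences of ordered pairs of distinct ones are therefore nonzero and pairwise distinct modulo $W$. In our model, a firing sends one grain along each of the 51 offsets
$$-1,\qquad \alpha_{ij}-\alpha_i,\qquad W+\alpha_j-\alpha_{ij}\qquad(1\le i,j\le5).$$
All offsets other than $-1$ are even and positive, and the graph is strongly connected.

Let $\gamma_1,\dots,\gamma_k$ be permutations of $\{1,\dots,5\}$. Put 50 grains on each of the sites
$$tW+\alpha_i\quad(0\le t\le k),\qquad tW+\alpha_{i\,\gamma_{t+1}(i)}\quad(0\le t<k),$$
and call these sites \emph{loaded}. All other sites are empty. Loaded sites are even, and the differences above are distinct modulo $W$. So the only arcs between loaded sites are
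$$tW+\alpha_i\ \longrightarrow\ tW+\alpha_{i\,\gamma_{t+1}(i)}\ \longrightarrow\ (t+1)W+\alpha_{\gamma_{t+1}(i)}.$$
They form five disjoint directed paths.

Add a grain on the first nonempty site, which is $\alpha_1$. The sites of its path can fire once each, in order. After that they are empty, and the other loaded sites are unchanged. Every unloaded site has an odd in-neighbor, which has not fired, so it has received at most 50 grains. The configuration is then stable.

Thus $kW+\alpha_1$ fires if and only if $\gamma_k\circ\dots\circ\gamma_1$ fixes 1. The configuration has length $O(k)$, and each of its heights depends on at most one of the permutations. Hardness follows from (F3).\qed
\end{proof}

\section{Conclusion}

We described the evolution of a one-dimensional sand pile by words written across space. Dividing the root 1 out of the recurrence made the alphabet finite. Least action made the relevant words recurrent, and the uniqueness of recurrent configurations left the transducer polynomially many runs. The envelope of these runs located the shot vector up to a constant, and one more automaton found it exactly. Our main result is the following.

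\medskip\noindent\textbf{Theorem~\ref{th:main}.} \emph{For every one-dimensional sand pile model, \textsc{Segment} and \textsc{Line} are in $\NC^1$.}
\medskip

The table compares our bounds with the earlier ones.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Problem & Previously & This paper\\
\hline
Classical rule & in $\mathbf{AC}^1$, $\TC^0$-hard \cite{Mil} & $\TC^0$-complete\\
Any rule, one grain on first column & in $\NC^1$ \cite{FP} & $\NC^1$-complete for one rule\\
Any rule, any configuration & conjectured in $\NC$ \cite{FP} & in $\NC^1$\\
Fixed-width strips, binary heights & & in $\NC^1$\\
\hline
\end{tabular}
\end{center}

For a fixed regular language, containing a nonsolvable group in its syntactic monoid is what makes it $\NC^1$-complete \cite{Bar}. Our algorithm needs nothing beyond $\TC^0$ except such languages. This suggests a dichotomy, which we have not proved.

\begin{conjecture}
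For every one-dimensional sand pile model, \textsc{Segment} is either in $\TC^0$ or $\NC^1$-complete.
\end{conjecture}

\section{Further work}

A first test of the conjecture would be to determine the groups that occur in the transducers of the Kadanoff models. Binary heights on the whole line are another open case. There the grains may spread over exponentially many columns, and the skeletons of Lemma~\ref{l:list} can no longer be enumerated. Finally, both the automata and the degree of the polynomial size bound depend on the width $w$, so our results do not decide the two-dimensional question of \cite{MN}.

\end{document}
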